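\documentclass[letterpaper,11pt,oneside,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[DIV=13]{typearea}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\shift}{\mathsf{T}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\Gain}{\mathsf{Gain}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Traffic jams in TASEP in quasi-periodic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
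\maketitle

\begin{abstract}
	We consider the Totally Asymmetric Simple Exclusion Process (TASEP) with jump rate $c(\theta+x\alpha)$ at site $x$, where $c$ is a positive function on the $d$-dimensional torus. We ask whether this inhomogeneity creates a traffic jam, that is, a plateau in the flux. Nonconstant i.i.d.\ rates are known always to do so. For quasi-periodic rates the answer depends on the number of frequencies.

	With one frequency and $c\in C^2$ there is never a plateau, whatever the amplitude and the irrational frequency. In particular, the Aubry-Andr\'e transition has no counterpart in TASEP. With three or more frequencies, and for almost every $\alpha$, a strong smooth modulation produces a plateau, which fills the whole range of densities as the minimal rate goes to zero.

	We also show that Sturmian and primitive substitution environments never jam, and that one frequency can jam if $c$ is only H\"older continuous. The proofs use last-passage percolation and no exact formulas.
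\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{TASEP in inhomogeneous space}

We have two aims in this paper:
\begin{enumerate}[$\bullet$]
	\item To show that a smooth modulation of the jump rates of TASEP with one frequency never creates a traffic jam, however strong it is;
	\item To show that a strong smooth modulation with three or more frequencies does create one.
\end{enumerate}
We first recall the model and what is meant by a traffic jam.

\medskip

Fix positive numbers $c_x$, $x\in\Z$. In the TASEP in inhomogeneous space each site of $\Z$ holds at most one particle, and a particle at $x$ jumps to $x+1$ at rate $c_x$ if that site is empty. Suppose that the rates are stationary, ergodic, and bounded away from $0$ and $\infty$. Then the macroscopic density obeys a conservation law $\partial_t\rho+\partial_x f(\rho)=0$ with a deterministic \emph{flux} $f$, which is concave and symmetric about $\frac12$ \cite{Sep99}, \cite{BGRS14}. For $c_x\equiv1$ one has $f(\rho)=\rho(1-\rho)$. For general rates neither $f$ nor the stationary distributions are explicit.

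\begin{definition}
	The flux has a \emph{plateau} if $f(\rho)=f(\frac12)$ for some $\rho\ne\frac12$.
\end{definition}

A plateau is the macroscopic signature of a traffic jam. Start from the step configuration, in which exactly the sites $x\le0$ are occupied. If there is no plateau, the limiting density passes continuously through $\frac12$ at the origin. If the plateau is $[\rho_c,1-\rho_c]$, the density drops from $1-\rho_c$ to $\rho_c$ at the origin, and this drop never dissolves.

For the two most studied inhomogeneities a jam always forms. A single slow bond of any strength creates one \cite{BSS14}, which answered a question from \cite{JL92}. For random rates, the plateau predicted in \cite{TB98} was established in \cite{BB18} for a class of dilute disorders, and in general by Sly:

\begin{theorem}[\cite{Sly16}]
	\label{thm:Sly}
	If the rates are i.i.d., nonconstant, and bounded away from $0$ and $\infty$, then the flux has a plateau.
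\end{theorem}

Knizel, Petrov and Saenz \cite{KPS19} emphasize that space-dependent rates appear to destroy the exact solvability of TASEP. They construct solvable relatives of it, in which one can read off from formulas whether a given landscape causes a jam. Here we ask this question for TASEP itself, in environments which are neither local nor random.

\subsection{Quasi-periodic rates}

Let $\T^d=\mathbb{R}^d/\Z^d$, and write $\|\theta\|$ for the distance from $\theta\in\T^d$ to $0$. We take
\begin{equation}
	\label{eq:rates}
	c_x=c(\theta+x\alpha),\qquad x\in\Z,
\end{equation}
where $c\colon\T^d\to(0,\infty)$ is continuous and $1,\alpha_1,\ldots,\alpha_d$ are rationally independent. We call $\theta$ the \emph{phase} and $d$ the \emph{number of frequencies}. The flux does not depend on the phase. The basic example is
\begin{equation}
	\label{eq:cosine}
	c_x=1-\frac{\kappa}{d}\sum_{i=1}^d\cos2\pi(\theta_i+x\alpha_i),\qquad 0<\kappa<1.
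\end{equation}

The proof of Theorem \ref{thm:Sly} relies on arbitrarily long stretches of nearly minimal rates, which identify the maximal current as $\frac14\inf_x c_x$. A nonconstant quasi-periodic sequence has no such stretches, and its maximal current is unknown.

\subsection{Results}

\begin{theorem}[One frequency]
	\label{thm:one}
	Let $d=1$, let $\alpha$ be irrational, and let $c\in C^2(\T)$ be positive. Then the flux has no plateau: $f(\rho)<f(\frac12)$ for all $\rho\ne\frac12$.
\end{theorem}

For several frequencies we need a Diophantine condition: for some $c_\alpha>0$,
\begin{equation}
	\label{eq:dioph}
	\|x\alpha\|\ge c_\alpha|x|^{-\sigma}\qquad\text{for all }x\in\Z\setminus\{0\}.
\end{equation}
By the Borel-Cantelli lemma, almost every $\alpha\in\T^d$ satisfies \eqref{eq:dioph} for every $\sigma>1/d$.

\begin{theorem}[Three or more frequencies]
	\label{thm:three}
	Let $d\ge3$ and let \eqref{eq:dioph} hold with some $\sigma<\frac12$, as it does for almost every $\alpha$. Let $\psi\in C^2(\T^d)$ be nonnegative and vanish only at $0$, with positive definite Hessian there. For every $\rho_0\in(0,\frac12)$ and all sufficiently small $\varepsilon>0$, the flux corresponding to $c=\varepsilon+\psi$ is constant on $[\rho_0,1-\rho_0]$.
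\end{theorem}

Thus the rates \eqref{eq:cosine} never jam if $d=1$. If $d\ge3$, they jam for almost every $\alpha$ once $\kappa$ is close to $1$. The same proofs cover two further classes of environments.

\begin{theorem}[Low complexity]
	\label{thm:words}
	Let the rates take finitely many positive values and generate a uniquely ergodic subshift. Assume that for some $K$ and infinitely many $n$, every word of length $n$ of this subshift occurs in every word of length $Kn$. Then the flux has no plateau.
\end{theorem}

The hypothesis holds for all Sturmian sequences \cite{MH40} and for all fixed points of primitive substitutions \cite{DHS99}, such as the Fibonacci and Thue-Morse sequences. The next result shows that some smoothness is needed in Theorem \ref{thm:one}.

\begin{theorem}[One frequency with a cusp]
	\label{thm:cusp}
	Let $d=1$, $0<\chi<1$, and $\psi(\theta)=|\sin\pi\theta|^\chi$. For almost every $\alpha$, the conclusion of Theorem \ref{thm:three} holds.
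\end{theorem}

\begin{remark}
	Theorem \ref{thm:three} needs an arithmetic assumption. If $\alpha=\beta\mathbf{k}$ with $\beta$ irrational and $\mathbf{k}\in\Z^d$, then the rates \eqref{eq:rates} have only one frequency, and Theorem \ref{thm:one} applies. Such vectors are dense in $\T^d$, so an arbitrarily small change of $\alpha$ destroys the jam.
\end{remark}

We do not decide the case $d=2$, or the case of weak modulation for $d\ge3$. We also obtain no limit laws for fluctuations.

\subsection{Methods}

We work with directed last-passage percolation, in which the mean of a weight depends on its column. The flux has a plateau exactly when the limit shape has a corner in the vertical direction, that is, when a long path pays a positive price for each unit of horizontal displacement.

The following heuristic, which is not used in the proofs, explains the number three. Slow sites are wells in which a path likes to stay. Suppose the growth rate in a well falls short of the optimal one by $\Delta$. A passing path may choose how long to stay there, and so it can extract a profit of order $1/\Delta$ from the noise. Near the best phase $\theta_*$ one expects $\Delta\asymp\|\theta-\theta_*\|^2$. The profit per unit length is then of order $\int_{\T^d}\|\theta-\theta_*\|^{-2}d\theta$. A positive price can survive only if this integral converges, which means $d\ge3$.

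To prove Theorem \ref{thm:one} we show that a corner forces the existence, for every large $W$, of windows of width of order $W$ in which a path can profit by an amount of order $W$ in time at most $W^3$. We then show that such windows must be rare. On the other hand, moving the phase by $\delta$ in the better of the two directions costs a path only $O(\delta^2)$ per unit time. Hence the profit persists on an arc of phases of length of order $1/W$. For suitable $W$ a rotation of the circle visits every such arc within $O(W)$ steps, so the windows are not rare.

Theorem \ref{thm:three} is proved by induction on scales. The main difficulty is that the growth rate in a well is not explicit and depends on all the surrounding sites. Near the bottom of the well we expand it in a series of local terms, and show that it is strongly concave in the phase, uniformly over all scales. This forces nearly optimal wells to be far apart, which in turn preserves the price of displacement at the next scale.

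\subsection{Related work on jams and pinning}

Hydrodynamic limits for TASEP with macroscopically varying rates are obtained in \cite{GKS10}, \cite{BGS26}. The survey \cite{Kru00} describes the physics of disordered exclusion processes. We know of no earlier rigorous result on the plateau for quasi-periodic rates.

When the disorder is attached to particles rather than sites, the stationary distributions are explicit. In that case the convergence of an integral like the one above is the known criterion for condensation \cite{BFL96}, \cite{KF96}, \cite{Eva96}.

If the noise is removed and the maximum over paths is replaced by a sum, the price of displacement becomes a Lyapunov exponent of a Schr\"odinger operator, cf.\ \cite{HN96}. For a cosine potential with one frequency this exponent is positive above a critical amplitude. This is the Aubry-Andr\'e transition \cite{AA80}, \cite{Jit99}. Theorem \ref{thm:one} shows that TASEP has no such transition.

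Section \ref{sec:one} has the same skeleton as the recent proofs that limit shapes in homogeneous planar percolation have no corners \cite{OAI26}, \cite{JRS26}. The common steps are the rarity of profitable crossings, a change of measure bounding their length by the cube of their width, and coarse graining with the van den Berg-Kesten inequality. Those proofs use translation invariance across the strip. Our environments lack it, and by Theorem \ref{thm:three} the conclusion can then fail. What we add is a form of the argument in which different windows may behave differently, together with the transfer of a profit from one phase to another.

The induction in Section \ref{sec:three} is in the spirit of the renormalization of Bahadoran and Bodineau \cite{BB18}. They assume a gap between the maximal current of a typical box and the optimal one, and verify it under a tail condition by comparison with homogeneous TASEP. We have to prove such a gap without an explicit comparison. For this we borrow from the theory of quasi-periodic localization \cite{Sin87}, \cite{FSW90} the idea of following a nondegenerate extremum of an effective energy through the scales.

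\subsection{Outline}

Section \ref{sec:lpp} sets up last-passage percolation and collects general estimates. Theorems \ref{thm:one} and \ref{thm:words} are proved in Section \ref{sec:one}. Theorems \ref{thm:three} and \ref{thm:cusp} are proved in Section \ref{sec:three}, which is independent of Section \ref{sec:one}.

\paragraph{Notation.}
Intervals of sites are intervals in $\Z$. The letter $C$ denotes positive constants which do not depend on the scale parameters and may differ between occurrences. We write $\|X\|_p$ for the $L^p$ norm of a random variable.

\section{Last-passage percolation}
\label{sec:lpp}

\subsection{Paths and passage times}

All our environments have the form $c_x=c(\shift^x\xi)$, $\xi\in\Omega$. Here $\shift$ is a uniquely ergodic homeomorphism of a compact metric space $\Omega$ with invariant measure $\pi$, and $c$ is continuous and positive. Put $m=1/c$ and $m_x=1/c_x$. Multiplying all rates by a constant only rescales $f$, so we assume that $m\le1$.

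Let $\V=\{(x,t)\in\Z^2\colon x+t\text{ even}\}$. We call $x$ the site or column, and $t$ the time. Let $\omega(x,t)$, $(x,t)\in\V$, be independent exponential variables with mean $1$, and put $w(x,t)=m_x\omega(x,t)$. We write $\P_\xi$, $\E_\xi$ when the environment needs to be specified.

A \emph{path} $\gamma$ is a sequence of vertices $(\gamma_s,s)\in\V$, $s_0\le s\le s_1$, with $|\gamma_{s+1}-\gamma_s|=1$. Its duration, displacement, and weight are
\begin{equation*}
	|\gamma|=s_1-s_0,\qquad D(\gamma)=\gamma_{s_1}-\gamma_{s_0},\qquad w(\gamma)=\sum_{s_0\le s<s_1}w(\gamma_s,s).
\end{equation*}
The last vertex is omitted, so consecutive pieces of a path use disjoint sets of weights. The passage time $G(u,u')$ is the largest weight of a path from $u$ to $u'$. In TASEP with the step initial configuration, the $j$-th particle makes its $i$-th jump at time $G((0,0),u)+w(u)$, where $u=(i-j,i+j-2)$.

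Let $X_t$ be the largest sum of the variables $\omega$ along a path of duration $t$ from a given vertex. Summing over the $2^t$ paths gives
\begin{equation}
	\label{eq:apriori}
	\E e^{X_t/2}\le4^t,\qquad\text{hence}\qquad \E X_t\le3t,\quad\|X_t\|_4\le Ct.
\end{equation}

\subsection{Limit shape and flux}

\begin{proposition}
	\label{prop:shape}
	There is an even concave function $g\colon(-1,1)\to(0,3]$ such that for all $(x,t)\in\V$ with $|x|<t$,
	\begin{equation*}
		\lim_{n\to\infty}\frac{G((0,0),(nx,nt))}{nt}=g(x/t)
	\end{equation*}
	almost surely and in $L^1$, under the joint law of $\xi$ and the weights. Put
	\begin{equation*}
		\lambda=g(0),\qquad h=-g'(0+)\in[0,\lambda].
	\end{equation*}
	Then almost surely, as $t\to\infty$ and uniformly in $x$,
	\begin{equation}
		\label{eq:uniform}
		G((0,0),(x,t))\le\lambda t-h|x|+o(t).
	\end{equation}
\end{proposition}
\begin{proof}
	This is standard, cf.\ \cite{Sep99}. The limit exists by Kingman's theorem. Since $|x|<t$, it does not change when the path is translated by a fixed vector of $\V$, so it is constant by ergodicity. Superadditivity gives concavity, and time reversal gives evenness. For \eqref{eq:uniform}, extend the path by a small multiple of $t$ so that it ends on one of finitely many rational rays, and use $g(v)\le\lambda-h|v|$.
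\end{proof}

For the rates \eqref{eq:rates}, passage times at nearby phases differ by a factor close to $1$. So the same limit holds at every phase.

The flux is recovered from the limit shape by the convex duality of \cite{Sep99}, see also \cite[Section 3]{BB18}. In our coordinates it reads
\begin{equation*}
	f(\rho)=\inf_{|v|<1}\frac{1+(2\rho-1)v}{2g(v)}.
\end{equation*}
In particular $f(\frac12)=1/(2\lambda)$, and
\begin{equation}
	\label{eq:plateau}
	f(\rho)=f(\tfrac12)\qquad\text{if and only if}\qquad|2\rho-1|\le h/\lambda.
\end{equation}
All four theorems are therefore statements about $h$ and $\lambda$.

\subsection{Two inequalities}

\begin{lemma}
	\label{lem:conc}
	Let $X$ be the maximum of $w(\gamma)$ over a nonempty finite family of paths of duration at most $t$. Then $\E e^{\beta(X-\E X)}\le e^{4\beta^2t}$ for $|\beta|\le\frac12$.
\end{lemma}
\begin{proof}
	Bobkov and Ledoux \cite{BL97} prove that a Lipschitz function $F$ of independent standard exponential variables with $|\partial_iF|\le\frac12$ satisfies $\mathrm{Ent}(e^F)\le4\,\E\bigl(|\nabla F|^2e^F\bigr)$. (They use two-sided variables; take absolute values.) As a function of $\omega$, our $X$ has $|\partial_iX|\le1$ and $|\nabla X|^2\le t$. Thus the derivative of $\beta^{-1}\log\E e^{\beta X}$ is at most $4t$, and we integrate from $0$.
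\end{proof}

The next lemma is a form of the van den Berg-Kesten inequality \cite{BK85}. It holds for arbitrary independent weights.

\begin{lemma}
	\label{lem:BK}
	Let $\mathcal{P}_1,\ldots,\mathcal{P}_n$ be finite families of paths, let $b_i$ be deterministic functions on $\mathcal{P}_i$, and let $\Phi$ be nondecreasing in each of its $n$ variables. Consider the maximum of
	\begin{equation*}
		\Phi\bigl(w(\gamma_1)+b_1(\gamma_1),\ldots,w(\gamma_n)+b_n(\gamma_n)\bigr)
	\end{equation*}
	over $\gamma_i\in\mathcal{P}_i$ which use pairwise disjoint sets of weights. It is stochastically dominated by $\Phi(Y_1,\ldots,Y_n)$, where the $Y_i$ are independent and distributed as $\max_{\mathcal{P}_i}(w+b_i)$.
\end{lemma}
\begin{proof}
	One vertex at a time, replace the weight by $n$ independent copies, and let the $i$-th path read the $i$-th copy. Condition on all the other variables. At most one path of an admissible tuple uses the vertex. So the event that the maximum exceeds a given level has the form $\bigcup_i\{w\in E_i\}$, where the sets $E_i$ are increasing and hence nested. Its probability can only grow when the $i$-th event refers to its own copy of $w$. At the end, drop the disjointness constraint.
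\end{proof}

\section{Absence of traffic jams. Proofs}
\label{sec:one}

Throughout this section we assume that $h>0$, and we look for a contradiction.

\subsection{Waiting and gaining in a window}

Put $\eta=h/100$. Let $W$ be a large even integer and $I=[-2W,2W]$. The \emph{excess} of a path is
\begin{equation*}
	\ex(\gamma)=w(\gamma)-\lambda|\gamma|.
\end{equation*}
A \emph{segment} is a path whose two endpoints have even coordinates. For even $s,\tau\ge0$ define the events
\begin{align*}
	\Wait_\kappa(s)&=\{\text{some segment over $I$ from time $0$ to time $s$ has $\ex+hD\ge-\kappa\eta W$}\},\\
	\Gain_\kappa(\tau)&=\{\text{some segment in $I\times[0,\tau]$ has $\ex+hD\ge\kappa\eta W$}\}.
\end{align*}
The segment in $\Gain_\kappa(\tau)$ may start at any time. The purpose of the first event is to let a path wait until that time.

\begin{proposition}
	\label{prop:exist}
	There is $p>0$ such that for every large even $W$ there exists an even $\tau\le W^3$ with the following property. Each of the events $\Gain_8(\tau)$ and $\Wait_2(s)$, $s=0,2,\ldots,\tau-2$, has $\P_\xi$-probability at least $p$ for some $\xi\in\Omega$, which may depend on the event.
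\end{proposition}
\begin{proof}
	We first work with versions of the events which ignore the sign of $D$. Let $Z(\tau)$ be the maximum of $\ex$ over segments over $I$ from time $0$ to time $\tau$. Let $Y(\tau)$ be the maximum of $\ex+h|D|$ over segments in $I\times[0,\tau]$. Put $p_0=\frac12e^{-120}$. The first two steps show that for no even $\tau\in[2,W^3]$ can we have both
	\begin{equation}
		\label{eq:both_fail}
		\sup_\xi\P_\xi\bigl(Z(\tau)\ge-\eta W\bigr)\le p_0
		\qquad\text{and}\qquad
		\sup_\xi\P_\xi\bigl(Y(\tau)\ge9\eta W\bigr)\le p_0.
	\end{equation}

	\smallskip\noindent\textbf{Step 1. Exponential moments.}
	Assume \eqref{eq:both_fail}, write $Y=Y(\tau)$ and $Z=Z(\tau)$, and put $\beta=3/(\eta W)$. Let $\bar Y$ be defined as $Y$, with $\omega$ replaced by $\min(\omega,\eta W/4)$. Then $Y\le\bar Y+S$, where $S$ is the sum of $(\omega-\eta W/4)^+$ over $I\times[0,\tau]$. This box has at most $5W^4$ vertices, so $\E e^{4\beta S}\le2$ for large $W$.

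	With truncated weights, two steps of a path increase $\ex\pm hD$ by at most $\eta W$. If $\bar Y\ge10k\eta W$, the optimal segment therefore contains $k$ consecutive segments, each with $\ex+h|D|\ge9\eta W$. Lemma \ref{lem:BK} with $\Phi=\min$ gives $\P(\bar Y\ge10k\eta W)\le p_0^k$. Thus $\E e^{4\beta\bar Y}\le2e^{120}$, and $\E e^{2\beta Y}\le2e^{60}$ by the Cauchy-Schwarz inequality. Since $Z\le Y$, we get, uniformly in $\xi$,
	\begin{equation*}
		\E e^{\beta Y}\le2e^{30},\qquad
		\E e^{\beta Z}\le e^{-3}+(2e^{60}p_0)^{1/2}\le2e^{-3}.
	\end{equation*}

	\smallskip\noindent\textbf{Step 2. Coarse graining.}
	Divide $\Z$ into cells $[iW,(i+1)W)$. Consider a segment from time $0$ to time $\tau$ which starts in a given cell. Cut it each time it reaches distance $W$ from the previous cut point, the first cut point being its start. This gives $n\ge0$ segments with $|D|=W$, followed by a last segment with $|D|<W$. A piece starting in the $i$-th cell stays over $iW+I$, and it ends in one of three cells.

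	If $n=0$, the excess is at most a translate of $Z$. If $n\ge1$, the excess is at most the sum of $\ex+h|D|$ over the $n+1$ pieces, minus $nhW$. Note that $\beta hW=300$. Apply Lemma \ref{lem:BK}, with $\Phi$ the sum, to each possible sequence of cells. The expectation of $e^{\beta\max\ex}$, summed over the final cell, is at most
	\begin{equation*}
		6e^{-3}+\sum_{n\ge1}(6e^{30})^{n+1}e^{-300n}<\tfrac12.
	\end{equation*}
	Successive time layers of length $\tau$ are independent. Hence for every $\xi$ and $J$,
	\begin{equation*}
		\E_\xi\exp\bigl\{\beta\bigl(G((0,0),(0,J\tau))-\lambda J\tau\bigr)\bigr\}\le2^{-J}.
	\end{equation*}
	By Jensen's inequality $g(0)\le\lambda-(\beta\tau)^{-1}\log2$, which is absurd. So \eqref{eq:both_fail} is impossible.

	\smallskip\noindent\textbf{Step 3. Choice of $\tau$.}
	Suppose that the first inequality in \eqref{eq:both_fail} holds for some even $\tau\in[2,W^3]$, and take the least such $\tau$. Then $Y(\tau)\ge9\eta W$ has probability greater than $p_0$ for some $\xi$.

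	Otherwise take $\tau=W^3$ and $\xi$ with $\P_\xi(Z(\tau)\ge-\eta W)>p_0$. Multiply all the weights in $I\times[0,\tau]$ by $1+\delta$, where $\delta=11\eta/(\lambda W^2)$. Under the new law, $Z(\tau)\ge9\eta W$ with probability greater than $p_0$. The density of the new law with respect to $\P_\xi$ has second moment at most $(1-\delta^2)^{-5W^4}\le2$, because $\eta\le\lambda/100$. The Cauchy-Schwarz inequality gives $\P_\xi(Y(\tau)\ge9\eta W)\ge p_0^2/2$.

	In both cases each of the events $\{Y(\tau)\ge9\eta W\}$ and $\{Z(s)\ge-\eta W\}$, $s<\tau$, has probability at least $p_0^2/2$ for some $\xi$.

	\smallskip\noindent\textbf{Step 4. The sign of $D$.}
	Reflection of the time interval preserves the law of the weights and reverses $D$. It changes the weight of a segment by at most the largest weight in the box, and the latter is below $\eta W$ with probability $1-o(1)$. So we may require $D\ge0$, at the cost of $\eta W$ in the threshold and a factor $2+o(1)$ in the probability. The proposition follows with $p=p_0^2/5$.
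\end{proof}

\subsection{Crossing a block}

We first show that a path can move to the right at a price close to $h$.

\begin{lemma}
	\label{lem:travel}
	For every $\varepsilon\in(0,1)$ there is an even integer $A$ such that the following holds with probability $1-o(1)$ as $L\to\infty$, uniformly in $\xi$. Whenever $(a,s),(b,s')\in\V$ satisfy
	\begin{equation*}
		a,b\in[0,L],\qquad b-a\ge L/5,\qquad0\le s\le L^3,\qquad|s'-s-AL|\le1,
	\end{equation*}
	they are joined by a path with $\ex\ge-h(b-a)-\varepsilon L$, all of whose vertices but the last lie over $[0,L)$.
\end{lemma}
\begin{proof}
	Choose $A\ge4$ such that $g(v)\ge\lambda-(h+\varepsilon/4)v$ for $0\le v\le2/A$, and put $\delta=\varepsilon/(40A)$. By Proposition \ref{prop:shape} there is a finite set of vectors $(n,t)\in\V$ with $0<n/t\le2/A$ and
	\begin{equation}
		\label{eq:brick}
		\int\E_\xi G((0,0),(n,t))\,\pi(d\xi)\ge\lambda t-(h+\varepsilon/2)n,
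	\end{equation}
	such that for every $v\in[\frac1{6A},\frac3{2A}]$ one of them has $n/t\in[(1+\delta)v,(1+2\delta)v]$.

	Given the endpoints, take the vector corresponding to $v=(b-a)/(s'-s)$. Make $j$ steps to the right, where $t\le j<t+n$. Then follow optimal paths across consecutive translates of $(n,t)$, as many as fit to the left of $b-t$. These paths stay over $(a,b)$.

	The integrand in \eqref{eq:brick} is continuous, so its Birkhoff averages converge uniformly. Averaging over the $n$ values of $j$, we find a deterministic $j$ for which the chain has mean excess at least $-(h+\varepsilon/2)(b-a)-o(L)$. By Lemma \ref{lem:conc}, the excess falls below its mean by $\varepsilon L/4$ with probability exponentially small in $L$. A union bound handles all the endpoints.

	The time left over lies between $\delta AL/2$ and $2\delta AL+O(1)$. Use it to zigzag and then walk to $(b,s')$. As $\lambda\le3$, this costs at most $3\varepsilon L/20+O(1)$.
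\end{proof}

Call an event \emph{$(K,p)$-frequent} if for every $\xi$ there is $x\in[0,KW]$ such that the event has $\P_{\shift^x\xi}$-probability at least $p$.

\begin{proposition}
	\label{prop:rare}
	Fix an integer $K$ and $p\in(0,1)$. For all large even $W$ and all even $\tau\le W^3$, at least one of the events $\Gain_7(\tau)$ and $\Wait_3(s)$, $s=0,2,\ldots,\tau-2$, is not $(K,p)$-frequent.
\end{proposition}
\begin{proof}
	Suppose that they all are. Put $L=10(K+5)W$ and $\varepsilon=\eta p^2W/L$. Note that $\varepsilon$ does not depend on $W$. Take $A$ from Lemma \ref{lem:travel}, and let $\mathcal{T}$ be the event described there.

	Let $V$ be the maximum of $\ex+hL$ over paths from $(0,0)$ to the column $L$ which have duration at most $2W^3$ and lie over $[0,L)$ until their last step. Always $V\ge-3L$, and $V\ge-\varepsilon L$ on $\mathcal{T}$. We claim that for large $W$
	\begin{equation}
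		\label{eq:profit}
		\inf_\xi\E_\xi V\ge\eta p^2W/2.
	\end{equation}

	Fix $\xi$. Choose $(x_2,r_2)\in\V$ with $x_2+I\subset[3L/5,4L/5]$ and $r_2\in\{2AL,2AL+1\}$ such that the translate of $\Gain_7(\tau)$ by $(x_2,r_2)$ has probability at least $p$. When this translate occurs, select the first witnessing segment in some fixed order. It runs from a vertex $(a_2,r_2+s)$ to a column $b_2$, where $s<\tau$ is even.

	For each even $s<\tau$ choose $(x_1,r_1)\in\V$ with $x_1+I\subset[L/5,2L/5]$ and $r_1\in\{AL,AL+1\}$ such that the translate of $\Wait_3(s)$ by $(x_1,r_1)$ has probability at least $p$. A witness for it runs from some $(a_1,r_1)$ to some $(b_1,r_1+s)$.

	The two windows use disjoint sets of weights. So with probability at least $p^2$ the gain event occurs together with the waiting event for the selected value of $s$. If $\mathcal{T}$ also occurs, we form the following path. Travel from $(0,0)$ to $(a_1,r_1)$ and follow the waiting segment. Travel to $(a_2,r_2+s)$ and follow the gaining segment. Finally, travel to the column $L$. The five displacements add up to $L$, so this path has
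	\begin{equation*}
		\ex+hL\ge-3\eta W+7\eta W-3\varepsilon L.
	\end{equation*}
	Its duration is at most $\tau+3AL+2\le2W^3$. Therefore $\E_\xi V\ge4\eta p^2W-3\varepsilon L-o(W)$, which gives \eqref{eq:profit}.

	Now fix such a $W$ and cross the blocks $[jL,(j+1)L)$, $j=0,1,\ldots$, one after another. In each block use the path which attains the corresponding translate $V_j$ of $V$. The starting time in a block is determined by the earlier blocks, and the law of the weights is invariant under even time shifts. Hence, given $\xi$, the $V_j$ are independent, satisfy \eqref{eq:profit}, and have bounded variances. By the strong law of large numbers, the arrival times $s_J$ at the columns $JL$ satisfy
	\begin{equation*}
		G((0,0),(JL,s_J))\ge\lambda s_J-hJL+J\eta p^2W/4
	\end{equation*}
	for all large $J$. Since $JL\le s_J\le2W^3J$, this contradicts \eqref{eq:uniform}.
\end{proof}

\subsection{Recurrence of windows}

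It remains to show that in our environments the windows of Proposition \ref{prop:exist} are frequent.

\begin{proof}[Proof of Theorem \ref{thm:one}]
	Fix $\omega$, and write $w_\theta(\gamma)$ for the weight of a path at phase $\theta$. Put $C_1=\max|m''|/\min m$. The second derivative of $\theta'\mapsto w_{\theta'}(\gamma)$ is everywhere bounded by $C_1w_\theta(\gamma)$. The linear term of the Taylor expansion at $\theta$ is nonnegative on at least one side. Hence for $\delta>0$ the inequality
	\begin{equation}
		\label{eq:semiconvex}
		w_{\theta'}(\gamma)\ge(1-C_1\delta^2)\,w_\theta(\gamma)
	\end{equation}
	holds either for all $\theta'\in[\theta,\theta+\delta]$ or for all $\theta'\in[\theta-\delta,\theta]$.

	Fix $\delta_0\in(0,1)$ with $4C_1\delta_0^2\le\eta$, and take $\delta=\delta_0/W$. Each event in Proposition \ref{prop:exist} asks for a segment whose weight reaches a threshold, and all these thresholds are at most $4W^3$. By \eqref{eq:semiconvex}, a witness at phase $\theta$ misses its threshold by at most $\eta W$ on a whole arc to the right or to the left of $\theta$. One of the two sides works with probability at least $p/2$. So each of the events $\Gain_7(\tau)$ and $\Wait_3(s)$, $s<\tau$, has probability at least $p/2$ at every phase in some arc of length $\delta_0/W$.

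	Let $q$ be a large denominator of a continued fraction convergent of $\alpha$. Any $q$ consecutive points of an orbit lie within $1/q$ of $q$ equally spaced points, so they meet every arc of length $3/q$. Let $W$ be the largest even integer not exceeding $\delta_0q/3$, and put $K=\lceil4/\delta_0\rceil$. Then $\delta_0/W\ge3/q$ and $q\le KW$. All the events are thus $(K,p/2)$-frequent, contrary to Proposition \ref{prop:rare}. Therefore $h=0$, and \eqref{eq:plateau} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
	Take a large $n$ as in the hypothesis and an even $W$ with $4W<n\le4W+8$. The probabilities in Proposition \ref{prop:exist} depend only on the word of length $4W+1$ which $\xi$ shows on $I$. Every such word occurs in every word of length $Kn\le5KW$. So all the events are $(\lceil5K\rceil,p)$-frequent, contrary to Proposition \ref{prop:rare}.
\end{proof}

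\section{Formation of traffic jams. Proofs}
\label{sec:three}

We prove Theorems \ref{thm:three} and \ref{thm:cusp} together. In the first put $\chi=2$. In the second fix $\sigma$ with $1<\sigma<\min(2,1/\chi)$, so that \eqref{eq:dioph} holds for almost every $\alpha$. In both cases $\psi(\theta)\asymp\|\theta\|^\chi$ and
\begin{equation*}
	\nu:=\frac1{\chi\sigma}>1.
\end{equation*}
After rescaling the rates, $m=\varepsilon/(\varepsilon+\psi)\in(0,1]$.

\subsection{Scales and wells}

For $B=[-R,R]$, $R\ge1$, and even $s\le t$, let $G_B(s,t)$ be the largest weight of a \emph{loop}, by which we mean a path from $(0,s)$ to $(0,t)$, staying over $B$. By superadditivity the limit $\lambda_B(\theta)=\lim t^{-1}\E_\theta G_B(0,t)$ exists. It is continuous in $\theta$, nondecreasing in $B$, and satisfies $m(\theta)/2\le\lambda_B(\theta)\le\lambda$. Moreover,
\begin{equation}
	\label{eq:loop}
	\lambda_Bt-12R\le\E G_B(0,t)\le\lambda_Bt.
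\end{equation}
The upper bound is superadditivity. For the lower bound, note that the maximal weight over $B$ with free endpoints is subadditive in the duration $t'$, so its mean is at least $\lambda_Bt'$. Any such path can be completed to a loop by adding at most $R+1$ steps at each end.

Let $M$ be a large number. Put $a=(1+\nu)/2\in(1,\nu)$, and for $k\ge0$ define
\begin{equation*}
	\Delta_k=M^{-k-1},\qquad b_k=\Delta_k^{-a},\qquad R_k=\lceil\Delta_{k+1}^{-\nu}\rceil,\qquad B_k=[-R_k,R_k],
\end{equation*}
\begin{equation*}
	h_0=\frac12-\frac4M,\qquad h_{k+1}=h_k-\frac{b_{k+1}}{R_k}.
\end{equation*}
We first take $M$ large, and then $\varepsilon\le\varepsilon_0(M)$. In this section $o(1)$ denotes a quantity which tends to $0$ as $M\to\infty$, uniformly in $k$, in the phase, and in $\varepsilon\le\varepsilon_0(M)$. Constants $C$ do not depend on $M$, constants $C_M$ may, and neither depends on $k$ or $\varepsilon$. Since $b_{k+1}/R_k\le\Delta_{k+1}^{\nu-a}$, we have $h_\infty:=\lim h_k=\frac12-o(1)$.

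Put $\Lambda_0=m/2$, and $\Lambda_k=\lambda_{B_k}$ for $k\ge1$. Define nested nonempty open sets of phases by
\begin{equation*}
	U_0=\{m>1/M\},\qquad\mu_k=\sup_{U_k}\Lambda_k,\qquad
	U_{k+1}=\{\theta\in U_k\colon\Lambda_k(\theta)>\mu_k-3\Delta_{k+1}\}.
\end{equation*}
Since $\Lambda_{k+1}\ge\Lambda_k$, we have $\frac12=\mu_0\le\mu_1\le\ldots\le\lambda$. Set $\mu_{-1}=\frac12$.

\begin{definition}
	A site $x$ is a \emph{$k$-well} if $\theta+x\alpha\in U_k$. A path is \emph{$k$-clean} if none of its vertices, except possibly the first and the last, lies on a $k$-well. Let $G^k(u,u')$ be the largest weight of a $k$-clean path from $u$ to $u'$.
\end{definition}

We prove the following two statements by induction on $k$.
\begin{enumerate}
	\item[$(\mathrm{S}_k)$] $\diam U_k\le(M^3\varepsilon\Delta_k)^{1/\chi}$. For $k\ge1$ the set $U_k$ is convex, and in the setting of Theorem \ref{thm:cusp} it contains $0$.
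	\item[$(\mathrm{H}_k)$] For every phase, and all vertices $u=(x,s)$ and $u'=(y,s+t)$ joined by a $k$-clean path,
		\begin{equation*}
			\E G^k(u,u')\le(\mu_{k-1}-\Delta_k)t-h_k|x-y|+b_k.
		\end{equation*}
\end{enumerate}
The first statement makes wells sparse. Indeed, by \eqref{eq:dioph} and $(\mathrm{S}_k)$, distinct $k$-wells are at distance at least $(\varepsilon\Delta_k)^{-\nu}/C_M$. So for small $\varepsilon$,
\begin{equation}
	\label{eq:spacing}
	\text{distinct $k$-wells are more than $2R_{k+2}$ apart.}
\end{equation}

The sets $U_0$ and $U_1=\{m>1-6\Delta_1\}$ are small sublevel sets of $\psi$, so $(\mathrm{S}_0)$ and $(\mathrm{S}_1)$ hold. By \eqref{eq:apriori} we have $\E G^0\le1+3t/M$, which gives $(\mathrm{H}_0)$ because $|x-y|\le t$. We also note that by \eqref{eq:dioph}
\begin{equation}
	\label{eq:neighbors}
	m(\theta+x\alpha)\le C_M\varepsilon\qquad\text{for }\theta\in U_0,\quad0<|x|\le R_1.
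\end{equation}
In particular, $\lambda_{B_0}\le\Lambda_0+3C_M\varepsilon\le\Lambda_0+\Delta_1$ on $U_0$. Together with the definition of $U_{k+1}$, this shows that for every $k\ge0$
\begin{equation}
	\label{eq:gap}
	\lambda_{B_k}\le\mu_k-2\Delta_{k+1}\qquad\text{on }U_k\setminus U_{k+1}.
\end{equation}

\subsection{Passing to the next scale}

\begin{lemma}
	\label{lem:glue}
	$(\mathrm{S}_k)$ and $(\mathrm{H}_k)$ imply $(\mathrm{H}_{k+1})$.
\end{lemma}
\begin{proof}
	Write $\Delta=\Delta_{k+1}$, $\mu=\mu_k-\Delta$, $\beta=\Delta/16$, and $Q=e^{\beta b_{k+1}/10}$. For large $M$ and all $k$,
	\begin{equation*}
		e^{\beta b_k}\sum_{t\ge0}e^{-\beta\Delta t/2}\le e^{\beta b_k}\Delta^{-3}\le Q,
	\end{equation*}
	since $b_k=M^{-a}b_{k+1}$ and $\beta b_{k+1}=\Delta^{1-a}/16$.

	Take a $(k+1)$-clean path from $u$ to $u'$ which is not $k$-clean. Cut it at its first interior visit to a $k$-well $z$. The next piece, which we call a \emph{stay}, is the longest continuation which remains over $z+B_k$ and ends at $z$. It may have duration zero. If there is no later interior visit to a $k$-well, the rest of the path is one $k$-clean piece.

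	Otherwise, by \eqref{eq:spacing} and the maximality of the stay, the path leaves $z+B_k$ before its next visit to a $k$-well $z'$. Cut it at the exit and at that visit. This gives two $k$-clean pieces, each with $|D|\ge R_k$. There are two choices for the side of the exit and then two for $z'$. Continue with a stay at $z'$, and so on. Every stay takes place at a $k$-well which is not a $(k+1)$-well.

	For a piece of a given type with given end sites, define its \emph{contribution} to be
	\begin{equation*}
		\sum_{t\ge0}\E\max\exp\bigl\{\beta\bigl(w(\gamma)-\mu t+h_{k+1}|D(\gamma)|\bigr)\bigr\},
	\end{equation*}
	where the maximum is over such pieces $\gamma$ of duration $t$ starting at a fixed time. By $(\mathrm{H}_k)$ and Lemma \ref{lem:conc}, a $k$-clean piece contributes at most $Qe^{-\beta(h_k-h_{k+1})|D|}$. This is at most $Q$ in general, and at most $Q^{-9}$ if $|D|\ge R_k$. By \eqref{eq:loop}, \eqref{eq:gap}, and Lemma \ref{lem:conc}, a stay contributes at most $Q$.

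	For fixed cut points the pieces use independent weights, and $|x-y|$ is at most the sum of their values of $|D|$. There are at most three choices for the first well. Summing over all decompositions, and adding a term for $k$-clean paths, we get
	\begin{equation*}
		\E\exp\bigl\{\beta\bigl(G^{k+1}(u,u')-\mu t+h_{k+1}|x-y|\bigr)\bigr\}
		\le Q+3Q^3\sum_{n\ge0}(4Q^{-17})^n\le Q^{10}.
	\end{equation*}
	Jensen's inequality now gives $(\mathrm{H}_{k+1})$.
\end{proof}

\subsection{Excursions from a well}

In this subsection and the next, fix $k\ge1$ and assume $(\mathrm{S}_j)$ and $(\mathrm{H}_j)$ for all $j\le k$. Let $\theta\in U_k$, and write $G(s,t)=G_{B_k}(s,t)$.

An \emph{excursion} is a loop with no interior visit to the column $0$. We call an excursion over $B_k$ from time $s$ to time $t$ \emph{optimal} if its weight equals $G(s,t)$. For even $t\ge4$ let $q(t)$ be the probability that there is an optimal excursion from time $0$ to time $t$.

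\begin{lemma}
	\label{lem:excursion}
	We have $\varrho:=\sum_{t\ge4}t^{50}q(t)=o(1)$.
\end{lemma}
\begin{proof}
	First consider excursions over $B_1$. By \eqref{eq:neighbors}, their weights are at most $w(0,0)+C_M\varepsilon X'$, where $X'\le X_t$ depends only on the variables off the column $0$. A zigzag loop has weight at least $w(0,0)+S/M$, where $S$ is the sum of $\omega(0,s)$ over the $t/2-1\ge t/4$ even times $0<s<t$. By \eqref{eq:apriori}, the probability that such an excursion is optimal is at most
	\begin{equation*}
		\E\exp\Bigl\{\frac{X'}2-\frac{S}{2MC_M\varepsilon}\Bigr\}\le4^t(2MC_M\varepsilon)^{t/4}\le M^{-t}.
	\end{equation*}

	Next let $2\le j\le k$. Let $X$ be the largest weight of an excursion of duration $t$ which stays over $B_j$ and leaves $B_{j-1}$. Put $\Delta=\Delta_{j-2}$ and $\beta=\Delta/16$. By \eqref{eq:spacing}, the origin is the only $(j-2)$-well in $B_j$. Cutting the excursion at its first exit from $B_{j-1}$ gives two $(j-2)$-clean paths with $|D|>R_{j-1}$. By $(\mathrm{H}_{j-2})$ and Lemma \ref{lem:conc},
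	\begin{equation*}
		\E e^{\beta X}\le2t\exp\Bigl\{\beta\bigl[(\mu_{j-3}-\tfrac34\Delta)t-2h_{j-2}R_{j-1}+2b_{j-2}\bigr]\Bigr\}.
	\end{equation*}
	We compare $X$ with $X''=G_{B_{j-2}}(0,t)\le G(0,t)$. Since $\theta\in U_{j-1}$, we have $\lambda_{B_{j-2}}(\theta)>\mu_{j-2}-3\Delta_{j-1}\ge\mu_{j-3}-\Delta/4$. By \eqref{eq:loop} and Lemma \ref{lem:conc},
	\begin{equation*}
		\E e^{-\beta X''}\le\exp\Bigl\{-\beta\bigl[(\mu_{j-3}-\tfrac12\Delta)t-12R_{j-2}\bigr]\Bigr\}.
	\end{equation*}
	For large $M$ we have $2h_{j-2}R_{j-1}-2b_{j-2}-12R_{j-2}\ge R_{j-1}/4\ge\Delta^{-\nu}/4$. The Cauchy-Schwarz inequality gives
	\begin{equation*}
		\P(X\ge X'')\le\E e^{\beta(X-X'')/2}\le2t\exp\Bigl\{-\tfrac1{128}\bigl(\Delta^2t+\Delta^{1-\nu}\bigr)\Bigr\}.
	\end{equation*}
	Summing over $t$ and $j$, we obtain
	\begin{equation*}
		\varrho\le\sum_{t\ge4}t^{50}M^{-t}+C\sum_{i\ge0}\Delta_i^{-104}\exp\bigl\{-\tfrac1{128}\Delta_i^{1-\nu}\bigr\}.
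	\end{equation*}
	This is $o(1)$ because $\nu>1$.
\end{proof}

We use this bound to expand $\Lambda_k$. Put $\zeta_2=\max(w(-1,1),w(1,1))$, and for even $t\ge4$ put
\begin{equation*}
	\zeta_t=G(0,t)-G(2,t)-G(0,t-2)+G(2,t-2).
\end{equation*}
Thus $\zeta_t$ is a function, not depending on $\theta$, of at most $t^2$ of the weights $w(x,s)$. All of them have $|x|\le\min(t,R_k)$.

\begin{lemma}
	\label{lem:expansion}
	For $\theta\in U_k$ we have $\|\zeta_t\|_2\le o(1)\,t^{-5}$ for all even $t\ge2$, and
	\begin{equation}
		\label{eq:expansion}
		2\Lambda_k(\theta)=m(\theta)+\sum_{t=2,4,\ldots}\E_\theta\zeta_t.
	\end{equation}
\end{lemma}
\begin{proof}
	The bound for $t=2$ follows from \eqref{eq:neighbors}, so let $t\ge4$. Call an even time $r\in[2,t-2]$ \emph{covered} if there is an optimal excursion from some time $s<r$ to some time $s'>r$, with $[s,s']\subset[0,t]$.

	Every excursion contained in an optimal loop is optimal. So if $r$ is not covered, then $G(s,s')=G(s,r)+G(r,s')$ whenever $0\le s\le r\le s'\le t$, and $\zeta_t=0$. Hence $\zeta_t\ne0$ forces every $r$ to be covered.

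	Put $n=\lfloor\sqrt t\rfloor$. The probability of an optimal excursion of duration greater than $n$ inside $[0,t]$ is at most $t\sum_{\ell>n}q(\ell)\le\varrho t^{-24}$. The event that $r$ is covered by an excursion of duration at most $n$ has probability at most $\sum_\ell\ell q(\ell)\le\varrho$, and it depends only on the times in $(r-n,r+n)$. These events are independent for $r=2,2+2n,2+4n,\ldots$, and there are at least $\lceil\sqrt t/4\rceil$ such values in $[2,t-2]$. Therefore
	\begin{equation*}
		\P(\zeta_t\ne0)\le\varrho t^{-24}+\varrho^{\lceil\sqrt t/4\rceil}\le C\varrho t^{-24}.
	\end{equation*}
	By \eqref{eq:apriori}, $\|\zeta_t\|_2\le\|\zeta_t\|_4\,\P(\zeta_t\ne0)^{1/4}\le C\varrho^{1/4}t^{-5}$.

	Finally, $\E G(0,2)=m(\theta)+\E\zeta_2$, and for $t\ge4$ the number $\E\zeta_t$ is a second difference of the sequence $\E G(0,t)$. So the partial sum of the right-hand side of \eqref{eq:expansion} up to $T$ equals $\E G(0,T)-\E G(0,T-2)$. These differences converge, and their averages converge to $2\Lambda_k(\theta)$.
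\end{proof}

\subsection{Dependence on the phase}

\begin{lemma}
	\label{lem:concave}
	Under the assumptions of the previous subsection, $(\mathrm{S}_{k+1})$ holds.
\end{lemma}
\begin{proof}
	We differentiate \eqref{eq:expansion} by differentiating the density of the weights. Put $\ell=\log m$. Let primes denote derivatives in $\theta$ along a unit vector, and write $\ell_x=\ell(\theta+x\alpha)$. Then
	\begin{equation}
		\label{eq:score}
		(\E_\theta\zeta_t)'=\E_\theta(\zeta_tS_1),\qquad(\E_\theta\zeta_t)''=\E_\theta\bigl(\zeta_t(S_1^2+S_2)\bigr),
	\end{equation}
	where
	\begin{equation*}
		S_1=\sum\ell_x'\,(\omega(x,s)-1),\qquad
		S_2=\sum\bigl[\ell_x''\,(\omega(x,s)-1)-(\ell_x')^2\omega(x,s)\bigr].
	\end{equation*}
	The sums run over the at most $t^2$ vertices on which $\zeta_t$ depends.

	\smallskip\noindent\textbf{The setting of Theorem \ref{thm:three}.}
	A nonnegative $C^2$ function on the torus satisfies $|\nabla\psi|^2\le C\psi$. Hence $|\ell'|^2+|\ell''|\le C/\varepsilon$ everywhere, and $\|S_1^2+S_2\|_2\le Ct^2/\varepsilon$. By Lemma \ref{lem:expansion}, the series \eqref{eq:expansion} may be differentiated twice, and
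	\begin{equation*}
		|2\Lambda_k''-m''|\le o(1)/\varepsilon\qquad\text{on }U_k.
	\end{equation*}
	On $U_1$ we have $\psi=o(1)\,\varepsilon$, so
	\begin{equation*}
		m''=-\frac{\varepsilon\psi''}{(\varepsilon+\psi)^2}+\frac{2\varepsilon(\psi')^2}{(\varepsilon+\psi)^3}\le-\frac{4c_\psi}{\varepsilon}
	\end{equation*}
	for some $c_\psi>0$ depending only on $\psi$. Thus $\Lambda_k''\le-c_\psi/\varepsilon$ in every direction on the convex set $U_k$. It follows that the superlevel set $U_{k+1}$ is convex. For $\theta,\theta'\in U_{k+1}$ we get
	\begin{equation*}
		\mu_k\ge\Lambda_k\Bigl(\frac{\theta+\theta'}2\Bigr)\ge\mu_k-3\Delta_{k+1}+\frac{c_\psi}{8\varepsilon}\|\theta-\theta'\|^2.
	\end{equation*}
	So $\diam U_{k+1}\le C(\varepsilon\Delta_{k+1})^{1/2}$, which gives $(\mathrm{S}_{k+1})$ for large $M$.

	\smallskip\noindent\textbf{The setting of Theorem \ref{thm:cusp}.}
	Here we need only the first formula in \eqref{eq:score}. Let $\theta\in U_k\setminus\{0\}$. By $(\mathrm{S}_k)$, for small $\varepsilon$ we have $\|\theta\|\le\frac12c_\alpha R_k^{-\sigma}$. So for $0<|x|\le\min(t,R_k)$,
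	\begin{equation*}
		|\ell_x'|\le\frac{C}{\|\theta+x\alpha\|}\le C|x|^\sigma\le Ct^2.
	\end{equation*}
	On $U_1\setminus\{0\}$ we have $|m'|\ge1$ and $|\ell'|\le2|m'|$. Hence $\|S_1\|_2\le Ct^3|m'(\theta)|$, and Lemma \ref{lem:expansion} gives $|2\Lambda_k'-m'|\le\frac12|m'|$ on $U_k\setminus\{0\}$.

	Therefore $\Lambda_k$ increases to the left of $0$ and decreases to the right of it, and $\Lambda_k(0)-\Lambda_k(\theta)\ge\frac14(1-m(\theta))$. So $U_{k+1}$ is an interval which contains $0$ and is contained in $\{1-m<12\Delta_{k+1}\}$. Its length is at most $C(\varepsilon\Delta_{k+1})^{1/\chi}$, which gives $(\mathrm{S}_{k+1})$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorems \ref{thm:three} and \ref{thm:cusp}]
	By Lemmas \ref{lem:glue} and \ref{lem:concave}, the statements $(\mathrm{S}_k)$ and $(\mathrm{H}_k)$ hold for all $k$. Put $\mu_\infty=\lim\mu_k\le\lambda$. Lemma \ref{lem:expansion} shows that $\mu_\infty\le\frac12+o(1)$.

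	Fix $M$, $\varepsilon$, and a rational $v\in(-1,1)$, and let $(x,t)\in\V$ go to infinity along the ray $x=vt$. Let $k$ be the least index with $R_{k+2}\ge2t+1$. By \eqref{eq:spacing}, the Lebesgue measure of $U_k$ is at most $1/(2R_{k+2})$. So for at least half of the phases there is no $k$-well in $[-t,t]$. For these phases every path from $(0,0)$ to $(x,t)$ is $k$-clean, and $(\mathrm{H}_k)$ gives
	\begin{equation*}
		\E_\theta G((0,0),(x,t))\le\mu_\infty t-h_\infty|x|+b_k.
	\end{equation*}
	Here $b_k/t\to0$, because $R_{k+1}\le2t$ and $a<\nu$. The left-hand side divided by $t$ converges in measure to $g(v)$. Thus
	\begin{equation*}
		g(v)\le\mu_\infty-h_\infty|v|.
	\end{equation*}
	Taking $v=0$ shows that $\lambda=\mu_\infty$, and then $h\ge h_\infty$. Hence $h/\lambda\ge1-o(1)$. For $M$ large enough this exceeds $1-2\rho_0$, and by \eqref{eq:plateau} the flux is constant on $[\rho_0,1-\rho_0]$ for all $\varepsilon\le\varepsilon_0(M)$.
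\end{proof}

\end{document}
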